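\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\OO}{\mathbb{O}}
\newcommand*{\cA}{\mathcal{A}}
\newcommand*{\cF}{\mathcal{F}}
\newcommand*{\cG}{\mathcal{G}}
\newcommand*{\cL}{\mathcal{L}}
\newcommand*{\cP}{\mathcal{P}}
\newcommand*{\cS}{\mathcal{S}}
\newcommand*{\cU}{\mathcal{U}}
\newcommand*{\cV}{\mathcal{V}}
\newcommand*{\cZ}{\mathcal{Z}}
\newcommand*{\fg}{\mathfrak{g}}
\newcommand*{\fn}{\mathfrak{n}}
\newcommand*{\ft}{\mathfrak{t}}
\newcommand*{\BM}{\mathcal{BM}}
\newcommand*{\Waff}{W_{\mathrm{aff}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
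\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\length}{length}

\title[Verma modules and sheaves on alcoves]{Verma modules and the stability of morphisms of Braden--MacPherson sheaves on alcoves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20G05, 17B10}

\begin{document}
\begin{abstract}
We give an elementary proof of Abe's stability theorem for morphisms between Braden--MacPherson sheaves on alcoves.
The main step is an explicit construction of one such sheaf from Verma modules.
We also give a short derivation of the action of Soergel bimodules.
\end{abstract}

\maketitle

\section{Introduction}
The algorithm of Braden and MacPherson \cite{BM} computes equivariant intersection cohomology from the moment graph of a torus action.
With more general coefficients it computes parity sheaves \cite{FW}.
Fiebig \cite{Fi1,Fi2} made the resulting sheaves into a tool of representation theory.

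The graph considered here has the set $\cA$ of alcoves as its vertex set, with Lusztig's generic order \cite{Lu}.
It was studied by Lanini \cite{La} and Abe \cite{Abe}.
Infinitely many alcoves lie below a given one, so a morphism of sheaves consists of infinitely many maps.
The main theorem of \cite{Abe} says that finitely many of them suffice.
The purpose of this paper is to give a simpler proof of that theorem.

The coefficient ring $\OO$ is a complete noetherian local domain of characteristic zero and odd residue characteristic $p$.
Let $\BM(\cA)$ be the category of Braden--MacPherson sheaves on $\cA$, with morphisms of degree zero.
A set of alcoves is called open if it is closed upwards.

\begin{thm}[{\cite[Theorems 1.2 and 4.1]{Abe}}]\label{thm:main}
Let $\cF,\cG\in\BM(\cA)$ be indecomposable.
There is an alcove $A_0$ such that
\[
\Hom(\cF,\cG)\to\Hom(\cF|_O,\cG|_O)
\]
is bijective for every open set $O$ containing $A_0$, for instance for $O=\{A'\mid A'\ge A\}$ with $A\le A_0$.
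Moreover, $\Hom(\cF,\cG)$ is finitely generated over $\OO$.
\end{thm}

We keep Abe's strategy.
One shows that, for low alcoves $A$, the stalk $\cF^A$ is generated in degrees in which the costalk $\cG^{[A]}$ is zero, and one reduces this by wall-crossing to sheaves attached to special alcoves.
Abe estimates these sheaves by passing to the affine Grassmannian, using Lanini's work and singular Soergel bimodules.
He applies the tilting character formula of Riche and Williamson \cite{RW} to Steinberg modules to identify certain $p$-Kazhdan--Lusztig polynomials with ordinary ones, and concludes with formulas of Kato and Lusztig.

We replace all of this by writing down a sheaf $\cP$ on the coroot lattice.
Its stalk at $-\nu$ is dual to the weight space of depth $\nu$ in a Verma module, and its sections come from a Whittaker functional.
A Poincar\'e--Birkhoff--Witt (PBW) monomial with $l$ factors gives a generator of the stalk of degree $2\hgt(\nu)-2l$, whereas the costalk is generated in degree $2\hgt(\nu)$.
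There are only finitely many roots, so $l$ grows with $\nu$, and this is the required gap.
Apart from basic Lie theory, we use only Verma's embedding theorem and the basis theorem for the nil Hecke ring.
No result of \cite{Abe} is used, nor is its assumption that $p$ is not a torsion prime.

The other theorem in the introduction of \cite{Abe} is a by-product of our treatment of wall-crossing.

\begin{thm}[{\cite[Theorem 1.1]{Abe}}]\label{thm:action}
The operation $\cF\star B=\cL(\Gamma(\cF)\otimes B)$, recalled in \S\ref{ss:action}, preserves $\BM(\cA)$ and defines an action on it of the category of Soergel bimodules.
\end{thm}

Several ideas below come from earlier work.
The general lemmas of Section~\ref{sec:graphs} are standard for finite graphs \cite{BM,Fi1,FW}, and the functors of Section~\ref{sec:wall} are those of \cite{Fi2,La}.
The model for $\cP$ is Braverman's description of the equivariant intersection cohomology of quasi-map spaces by a universal Verma module and its Whittaker vector \cite{Br}.
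Closely related constructions for the affine Grassmannian are due to Bezrukavnikov--Finkelberg \cite{BF} and Ginzburg--Riche \cite{GR}.
The graded ranks of the stalks of $\cP$ are given by the $q$-analogue of Kostant's partition function, which is known to describe the intersection cohomology of zastava spaces in characteristic zero \cite{FFKM} and in good characteristic \cite{ADR}.
What we add is a direct verification of the Braden--MacPherson axioms for such a construction over $\OO$.

\section{Moment graphs of alcoves}\label{sec:graphs}

\subsection{Notation}
Graded free modules are understood to have finite rank, and homomorphisms of graded modules have degree zero.

Fix a reduced root datum with cocharacter lattice $\mathbb{X}^\vee$, Weyl group $W$, coroots $\Delta\ne\emptyset$ and positive coroots $\Delta^+$.
The root corresponding to $\beta\in\Delta$ is $\beta^\vee$.
Put $Y=\Z\Delta$ and $Y^+=\Z_{\ge0}\Delta^+$.
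The group $\Waff=W\ltimes Y$ acts on $V=\mathbb{X}^\vee\otimes\R$, and $t_\lambda$ denotes translation by $\lambda$.
Set
\[
\hgt(v)=\tfrac12\sum_{\beta\in\Delta^+}\langle\beta^\vee,v\rangle,\qquad N=\max_{\beta\in\Delta^+}\hgt(\beta).
\]
Simple coroots have height one.

Fix a non-degenerate $W$-invariant symmetric form $(\ ,\ )$ on $\mathbb{X}^\vee\otimes\OO$ and put $d_\beta=(\beta,\beta)/2$.
Then $(\beta,\nu)=d_\beta\langle\beta^\vee,\nu\rangle$, so $d_\beta\ne0$.
We do not assume that $d_\beta$ is a unit.
Let $S$ be the symmetric algebra of $(\mathbb{X}^\vee\otimes\OO)\oplus\OO c'\oplus\OO c$, with generators in degree two, and write $\bar\nu\in S$ for the image of $\nu\in\mathbb{X}^\vee$.
The group $\Waff$ acts on $S$: the subgroup $W$ acts naturally and fixes $c,c'$, and
\[
t_\lambda\bar\nu=\bar\nu-(\nu,\lambda)c,\qquad t_\lambda c'=c'+\bar\lambda-\tfrac12(\lambda,\lambda)c,\qquad t_\lambda c=c.
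\]

By a \emph{hyperplane} we mean a set $H=\{v\mid\langle\beta^\vee,v\rangle+n=0\}$ with $\beta\in\Delta^+$ and $n\in\Z$.
Its negative side is defined by $\langle\beta^\vee,v\rangle+n<0$, its reflection is $s_H$, and its \emph{label} is
\[
a_H=\bar\beta+nd_\beta c .
\]
We have $w(a_H)=\pm a_{wH}$, and $s_Hf\equiv f\pmod{a_H}$ for $f\in S$.
Since $\langle\beta^\vee,\beta\rangle=2$ is a unit, $\beta$ is non-zero modulo $p$ and $S/a_H$ is a polynomial ring over $\OO$.
Since $\OO$ is a domain of characteristic zero, the $a_H$ are \emph{pairwise non-associate prime elements} of $S$.

\subsection{Moment graphs}
We regard every $\Waff$-orbit $\cV\subset V$ as a moment graph.
For each $x\in\cV$ and each $H$ having $x$ on its negative side, there is an arrow $E\colon x\to s_Hx$ with label $a_E=a_H$.
The arrows generate a partial order $\le$, with $x<s_Hx$.
If $y\le x$, then $x-y\in\R_{\ge0}\Delta^+$.
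Hence $\{y\mid y\le x\}$ has only finitely many elements above any given height, and it can be listed by decreasing height.

The orbit of $0$ is $Y$.
The orbit of a point lying on no hyperplane is identified with $\cA$.
We fix one such orbit, which defines $\hgt(A)$ for $A\in\cA$.
The order on $\cA$ is the generic order.
For $x\in V$, let $A_x^+$ be the alcove that has $x$ in its closure and lies on the positive side of all hyperplanes through $x$.

\begin{lem}\label{lem:gallery}
Let $\lambda\in Y$, and let $A$ be an alcove such that $A-\lambda$ lies in the dominant chamber.
Then a minimal gallery from $A_\lambda^+$ to $A$ is a chain of arrows.
In particular, every finite set of alcoves has a lower bound and an upper bound.
\end{lem}
\begin{proof}
For $\beta\in\Delta^+$, the function $\langle\beta^\vee,v-\lambda\rangle$ is positive on $A$ and lies between $0$ and $1$ on $A_\lambda^+$.
So every hyperplane separating the two alcoves has $A_\lambda^+$ on its negative side.
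A minimal gallery crosses only these hyperplanes, once each.
Lower bounds are obtained by taking $\lambda$ very antidominant, and upper bounds by applying $v\mapsto-v$.
\end{proof}

\subsection{Sheaves}
A sheaf $\cF$ on $\cV$ consists of graded $S$-modules $\cF^x$ for the vertices, graded $S/a_E$-modules $\cF^E$ for the arrows, and maps $\rho_{E,x}\colon\cF^x\to\cF^E$ for each endpoint $x$ of $E$.
As in \cite{Abe}, we require $\supp\cF=\{x\mid\cF^x\ne0\}$ to have an upper bound.
If it has a greatest element, we call this the \emph{top} of $\cF$.
A section over $O\subset\cV$ is a family $(\sigma_x)_{x\in O}$ with $\rho_{E,x}\sigma_x=\rho_{E,y}\sigma_y$ for all arrows $E\colon x\to y$ in $O$.
The sections form a module $\Gamma(O,\cF)$, and $\Gamma(\cF)=\Gamma(\cV,\cF)$.
Homogeneous components of sections are sections.
The \emph{costalk} $\cF^{[x]}\subset\cF^x$ is the intersection of the kernels of $\rho_{E,x}$ over all arrows $E$ starting at $x$.

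The category $\BM(\cV)$ consists of the sheaves with the following properties.
\begin{enumerate}
\item[(BM1)] Each $\cF^x$ is graded free.
\item[(BM2)] For $E\colon x\to y$, the map $\rho_{E,y}$ induces $\cF^y/a_E\cF^y\simeq\cF^E$.
\item[(BM3)] Every section over an open set extends to a global section.
\item[(BM4)] Each map $\Gamma(\cF)\to\cF^x$ is onto.
\end{enumerate}
By (BM2), a morphism is determined by its components on stalks.
By (BM1) and (BM2),
\begin{equation}\label{eq:gkm}
\text{$a_H$ acts injectively on $\cF^E$ unless $a_H=a_E$.}
\end{equation}

\begin{rem}
In \cite{Abe} the base ring is the ring $R$ of $\Waff$-equivariant functions $\cA\to S$.
Evaluation at an alcove is an isomorphism $R\simeq S$.
The evaluations at the two ends of an arrow $E$ agree modulo $a_E$ and send the label used there to $\pm a_E$.
So the two conventions give the same category.
\end{rem}

\begin{lem}\label{lem:flabby}
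\begin{enumerate}
\item If $\cF\in\BM(\cV)$, each $m\in\cF^{[x]}$ is the value at $x$ of a global section supported in $\{y\mid y\le x\}$.
\item Let $\cF$ be a sheaf, and list its support as $x_1,x_2,\dots$ so that $x_i\to x_j$ implies $j<i$.
If each element of each $\cF^{[x_i]}$ is the value at $x_i$ of a global section vanishing at $x_1,\dots,x_{i-1}$, then $\cF$ satisfies \textup{(BM3)}.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Extending $m$ by zero gives a section over the open set $\{y\mid y\not<x\}$. Apply (BM3).

(2) Let $\sigma$ be a section over an open set $O$.
We choose global sections $\tau_i$, vanishing at $x_1,\dots,x_{i-1}$, such that $\sigma-\tau_1-\dots-\tau_i$ vanishes on $O\cap\{x_1,\dots,x_i\}$.
If $x_i\notin O$, take $\tau_i=0$.
Otherwise the value of $\sigma-\tau_1-\dots-\tau_{i-1}$ at $x_i$ lies in $\cF^{[x_i]}$, and the hypothesis provides $\tau_i$.
The sum $\sum_i\tau_i$ is finite at each vertex and extends $\sigma$.
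\end{proof}

\begin{lem}\label{lem:extend}
If $\cF,\cG\in\BM(\cV)$ and $O$ is open, every morphism $\varphi\colon\cF|_O\to\cG|_O$ extends to $\cV$.
\end{lem}
\begin{proof}
Let $x_0$ be an upper bound of $\supp\cF$.
Extend $\varphi$ by zero to the vertices $x\not\le x_0$, and treat the remaining vertices $x\notin O$ by decreasing height.
When we reach $x$, the morphism is defined on $O'=\{y\mid y>x\}$, and by (BM2) also on the arrows starting at $x$.
Lift each element $m$ of a homogeneous basis of $\cF^x$ to a homogeneous global section $\sigma$.
Extend $\varphi(\sigma|_{O'})$ to a global section $\tau$ of $\cG$ of the same degree, and put $\varphi^x(m)=\tau_x$.
This is compatible with the arrows starting at $x$, because $\sigma$ and $\tau$ are sections.
\end{proof}

\begin{lem}\label{lem:summand}
Let $\cF,\cG\in\BM(\cV)$, with $\cF$ indecomposable.
If some vertex $x$ is maximal in both $\supp\cF$ and $\supp\cG$, then $\cF$ is a direct summand of a shift of $\cG$.
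\end{lem}
\begin{proof}
After shifting $\cG$, there are maps $\cF^x\to\cG^x\to\cF^x$ whose composite is a non-zero idempotent.
Extend them by zero to $\{y\mid y\not<x\}$, and then to $\cV$ by Lemma~\ref{lem:extend}.
Let $\varphi$ be the composite $\cF\to\cG\to\cF$.
Each graded piece of each $\cF^y$ and $\cF^E$ is finitely generated over the complete ring $\OO$.
By Fitting's lemma, it is canonically the direct sum of a part on which $\varphi$ is bijective and a part on which $\varphi$ is topologically nilpotent.
These decompositions give a decomposition of $\cF$, whose first summand is non-zero at $x$.
So $\varphi$ is an automorphism.
\end{proof}

\section{Wall-crossing and Soergel bimodules}\label{sec:wall}
Let $\cZ$ be the ring of families $(z_A)_{A\in\cA}$ in $S$ with $z_A\equiv z_{s_HA}\pmod{a_H}$ for all $A$ and $H$.
It acts on the sections of any sheaf on $\cA$.
Let $d(A,A')$ be the number of hyperplanes separating $A$ and $A'$.
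We need the following standard fact.

\begin{lem}[Kostant--Kumar]\label{lem:schubert}
For alcoves $A_1$ and $A$ there is $z\in\cZ$ such that $z_A$ is the product of the labels of the hyperplanes separating $A_1$ and $A$, and $z_{A'}=0$ whenever $A'\ne A$ and $d(A_1,A')\le d(A_1,A)$.
\end{lem}
\begin{proof}
This is an equivariant Schubert class; we recall the construction.
Take the reflections $s$ in the walls of $A_1$ as simple reflections.
Let $a_s$ be the label of the wall, with its sign changed if $A_1$ is on the negative side.
The elements $D_s=a_s^{-1}(1-s)$ of $\Frac(S)\rtimes\Waff$ satisfy $D_s^2=0$ and the braid relations.
Their products $D_v$ along reduced words, for $v\in\Waff$, form a left $S$-basis of the ring generated by $S$ and the $D_s$ \cite[\S4]{KK}.

If $A=vA_1$, let $z_{wA_1}$ be the coefficient of $D_v$ in $w$.
Expanding a reduced word for $w$ with $s=1-a_sD_s$ gives the stated values, up to an overall sign.
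We have $z\in\cZ$ because $a_H^{-1}(1-s_H)$ is $\Waff$-conjugate to some $\pm D_s$, and so lies in the same ring.
\end{proof}

\subsection{Pull-back}
Let $\cV$ be any orbit.
The closure of an alcove $A$ contains exactly one point $\pi(A)$ of $\cV$.
The map $\pi\colon\cA\to\cV$ is equivariant and has finite fibres, and $\hgt(A)-\hgt(\pi A)$ is bounded.
An arrow $A\to s_HA$ lies in a fibre if $\pi A\in H$, and otherwise it maps to the arrow $\pi A\to s_H\pi A$.
Conversely, every arrow starting at $\pi A$ lifts to one starting at $A$.
Each alcove in $\pi^{-1}(x)$ other than $A_x^+$ is the source of an arrow in this fibre.
It follows that $\pi$ preserves the order and that
\begin{equation}\label{eq:top}
\pi^{-1}\{y\mid y\le x\}=\{A\mid A\le A_x^+\}.
\end{equation}

For $\cF\in\BM(\cV)$ put $(\pi^*\cF)^A=\cF^{\pi A}$.
Put $(\pi^*\cF)^E=\cF^x/a_E\cF^x$ if $E$ lies in $\pi^{-1}(x)$, and $(\pi^*\cF)^E=\cF^{\pi E}$ if $E$ lies in no fibre.
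The maps $\rho$ are the evident ones.

\begin{prop}\label{prop:pull}
We have $\pi^*\cF\in\BM(\cA)$ and $(\pi^*\cF)^{[A]}\subset\cF^{[\pi A]}$.
If $\cF$ has top $x$, then $\pi^*\cF$ has top $A_x^+$.
\end{prop}
\begin{proof}
The assertions about supports follow from \eqref{eq:top}.
Conditions (BM1) and (BM2) are clear, and (BM4) holds because sections pull back.

Let $x=\pi A$, and let $a$ be the product of the labels of the hyperplanes separating $A_x^+$ and $A$.
These are the labels of the arrows starting at $A$ that lie in the fibre.
Hence
\[
(\pi^*\cF)^{[A]}=\cF^{[x]}\cap a\cF^x=a\cF^{[x]},
\]
where the second equality follows from \eqref{eq:gkm}.

List the support of $\pi^*\cF$ fibre by fibre, by decreasing height of $x$, and within a fibre by increasing $d(A_x^+,A)$.
Every arrow points to an earlier term.
Given $m\in\cF^{[x]}$, take a section $\sigma$ as in Lemma~\ref{lem:flabby}(1), and take $z$ as in Lemma~\ref{lem:schubert} with $A_1=A_x^+$.
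Then $z\cdot\pi^*\sigma$ has value $am$ at $A$ and vanishes at all earlier alcoves.
Lemma~\ref{lem:flabby}(2) gives (BM3).
\end{proof}

\subsection{Push-forward}\label{ss:push}
Assume now that each point of $\cV$ lies on exactly one hyperplane.
Then $\pi^{-1}(x)$ consists of two adjacent alcoves $A_x^-\to A_x^+$; let $b_x$ be the label of this arrow.
For $\cF\in\BM(\cA)$ put $(\pi_*\cF)^x=\Gamma(\pi^{-1}(x),\cF)$.
By (BM2) there is an exact sequence
\begin{equation}\label{eq:ses}
0\to b_x\cF^{A_x^+}\to(\pi_*\cF)^x\to\cF^{A_x^-}\to0.
\end{equation}
Lemma~\ref{lem:schubert} gives $z\in\cZ$ with values $0$ at $A_x^-$ and $b_x$ at $A_x^+$.
By (BM4), the global sections $\sigma$ map onto the right-hand term of \eqref{eq:ses}, and the sections $z\sigma$ map onto the left-hand term.
So $\Gamma(\cF)\to(\pi_*\cF)^x$ is onto.

An arrow $E\colon x\to y$ has two lifts $E_1,E_2$.
By what we just proved, $(\pi_*\cF)^x$ and $(\pi_*\cF)^y$ have the same image in $\cF^{E_1}\oplus\cF^{E_2}$.
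We define $(\pi_*\cF)^E$ to be this image.

\begin{prop}\label{prop:push}
We have $\pi_*\cF\in\BM(\cV)$ and $\Gamma(\pi_*\cF)=\Gamma(\cF)$.
If $\cF$ has top $A$, then $\pi_*\cF$ has top $\pi A$.
\end{prop}
\begin{proof}
The sequence \eqref{eq:ses} gives (BM1) and $\supp\pi_*\cF=\pi(\supp\cF)$.
For $E\colon x\to y$, an element of the kernel of $(\pi_*\cF)^y\to(\pi_*\cF)^E$ has the form $(a_Em,a_Em')$.
Since $a_E\ne b_y$, \eqref{eq:gkm} shows that $(m,m')\in(\pi_*\cF)^y$.
This proves (BM2).
By construction $\Gamma(O,\pi_*\cF)=\Gamma(\pi^{-1}O,\cF)$, and $\pi^{-1}O$ is open if $O$ is.
This gives (BM3), and (BM4) was shown above.
\end{proof}

\subsection{The action of Soergel bimodules}\label{ss:action}
This subsection is not needed for Theorem~\ref{thm:main}.
Here $\Gamma$ denotes the span of the homogeneous sections.

Let $R\subset\cZ$ be the ring of equivariant families.
The group generated by the maps $A\mapsto As$, where $s$ runs through the types of walls, acts on $R$ by $(wg)_A=g_{Aw}$.
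There is $\alpha_s\in R$ whose value at each $A$ is, up to sign, the label of the wall between $A$ and $As$.
We have $s\alpha_s=-\alpha_s$ and $R=R^s\oplus R^s\alpha_s$.
The category $\cS$ of Soergel bimodules \cite{Abe21} is generated by the $B_s=R\otimes_{R^s}R(1)$ under tensor products, shifts, sums and summands.
Each $B\in\cS$ has a decomposition $B\otimes_R\Frac R=\bigoplus_wB^w$, with $bg=w(g)b$ for $b\in B^w$.

Let $\mathcal{E}$ be the category of graded $(S,R)$-bimodules $M$ equipped with quotients $M\to M^A$, $m\mapsto m_A$, on which $g\in R$ acts as $g_A$.
Morphisms are required to descend to these quotients.
The category $\cS$ acts on $\mathcal{E}$: the object $M\otimes B$ is $M\otimes_RB$, and $(M\otimes B)^A$ is its image in $\bigoplus_wM^{Aw^{-1}}\otimes_RB^w$.
Fiebig's localization $\cL(M)$ has stalks $M^A$.
Its module on $E\colon A\to A'$ is the quotient of $M^A\oplus M^{A'}$ by the pairs $(m_A,m_{A'})$ and $(0,a_Em_{A'})$, and $\rho_{E,A}$, $-\rho_{E,A'}$ are induced by the inclusions.
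For $\cF\in\BM(\cA)$ we view $\Gamma(\cF)$ in $\mathcal{E}$, with quotients $\cF^A$, and put $\cF\star B=\cL(\Gamma(\cF)\otimes B)$.
In \cite{Abe} this is computed on bounded below open sets, which gives the same sheaf by (BM3).

\begin{proof}[Proof of Theorem~\ref{thm:action}]
By (BM2) and (BM4), $\cL\Gamma(\cF)=\cF$.
So $\Gamma\colon\BM(\cA)\to\mathcal{E}$ is fully faithful, with inverse $\cL$ on its essential image.
This image is closed under shifts, sums and summands.
It suffices to show that it is stable under $\otimes B_s$, for then the action on $\mathcal{E}$ restricts to it.

Take $\pi$ as in \S\ref{ss:push}, with fibres $\{A,As\}$.
Exchanging the values at $A$ and $As$ is an involution of $\Gamma(\pi^*\pi_*\cF)$, whose invariants are $\Gamma(\pi_*\cF)=\Gamma(\cF)$.
Let $\sigma$ be anti-invariant.
The condition on the arrow between $A$ and $As$ says that $2\sigma_A$ is divisible by $(\alpha_s)_A$.
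Thus $\sigma=\tau\alpha_s$ for an invariant family $\tau$, and $\tau$ is a section by \eqref{eq:gkm}.
Therefore
\[
\Gamma(\pi^*\pi_*\cF)=\Gamma(\cF)\oplus\Gamma(\cF)\alpha_s=\Gamma(\cF)\otimes_{R^s}R.
\]
The value of $m\otimes g$ at $A$ is $(g_Am_A,g_Am_{As})$, so this identification respects the quotients.
Hence $\Gamma(\cF)\otimes B_s\simeq\Gamma(\pi^*\pi_*\cF(1))$, and Propositions~\ref{prop:pull} and~\ref{prop:push} finish the proof.
\end{proof}

\section{Stability of homomorphisms}
Call $\cF\in\BM(\cV)$ \emph{tame} if there is a constant $C$ such that, for all $x\in\cV$,
\begin{enumerate}
\item[(T1)] $\cF^x$ is generated in degrees at most $C-2(1-1/N)\hgt(x)$;
\item[(T2)] $\cF^{[x]}$ is zero in degrees less than $-C-2\hgt(x)$.
\end{enumerate}

\begin{lem}\label{lem:key}
Every indecomposable object of $\BM(\cA)$ is tame.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Lemma~\ref{lem:key}]
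Take a constant $C$ that works for both $\cF$ and $\cG$.
By (T1) and (T2), $\Hom(\cF^A,\cG^{[A]})=0$ if $\hgt(A)<-NC$.
The set $X=\{A\in\supp\cF\mid\hgt(A)\ge-NC\}$ is finite.
Let $A_0$ be a lower bound of $X$.

Let $\varphi\colon\cF\to\cG$ be non-zero, and take $A$ of greatest height with $\varphi^A\ne0$.
By (BM2), $\varphi$ vanishes on the arrows starting at $A$, so $\varphi^A(\cF^A)\subset\cG^{[A]}$.
Hence $A\in X$.
Thus $\Hom(\cF,\cG)$ embeds in $\bigoplus_{A\in X}\Hom(\cF^A,\cG^A)$, which is finitely generated over $\OO$.
An open set $O$ containing $A_0$ contains $X$, so restriction to $O$ is injective.
It is surjective by Lemma~\ref{lem:extend}.
\end{proof}

We reduce Lemma~\ref{lem:key} to the existence of one sheaf.

\begin{prop}\label{prop:P}
There is a tame sheaf $\cP\in\BM(Y)$ with top $0$.
\end{prop}

\begin{proof}[Proof of Lemma~\ref{lem:key} from Proposition~\ref{prop:P}]
Tameness passes to shifts and direct summands.
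It is preserved by $\pi^*$, by Proposition~\ref{prop:pull} and the boundedness of $\hgt(A)-\hgt(\pi A)$.
It is also preserved by $\pi_*$.
Indeed, (T1) follows from \eqref{eq:ses}.
For (T2), let $(m^-,m^+)\in(\pi_*\cF)^{[x]}$.
Then $m^+$ lies in the costalk of $\cF$ at $A_x^+$, and if $m^+=0$, then $m^-$ lies in the costalk at $A_x^-$.

Let $\cF\in\BM(\cA)$ be indecomposable, and let $A$ be maximal in its support.
A translation $t_\lambda$ with $\lambda\in Y$ preserves arrows, shifts heights by a constant, and is compatible with labels through its action on $S$.
So we may assume that $A$ is dominant.
The pull-back of $\cP$ to $\cA$ is tame and has top $A_0^+$.
By Lemma~\ref{lem:gallery}, $A_0^+$ is joined to $A$ by a chain of arrows $A'\to A''$ between adjacent alcoves.
For such an arrow, let $\pi$ be the map to the orbit of a generic point of the common wall.
By Propositions~\ref{prop:pull} and~\ref{prop:push}, $\pi^*\pi_*$ takes a sheaf with top $A'$ to one with top $A''$.
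We thus obtain a tame sheaf with top $A$, and Lemma~\ref{lem:summand} shows that $\cF$ is tame.
\end{proof}

It remains to construct $\cP$.
The arrows of $Y$ are
\begin{equation}\label{eq:label}
E\colon x\to x+n\beta\quad(\beta\in\Delta^+,\ n\ge1),\qquad a_E=\bar\beta-(\langle\beta^\vee,x\rangle+n)d_\beta c,
\end{equation}
and $y\le x$ means $x-y\in Y^+$.

\subsection{Verma modules}
Let $G$ be the split adjoint group over $\Z$ whose \emph{root} system is $\Delta$.
Let $\fg=\fn^-\oplus\ft\oplus\fn$ be its Lie algebra, so that $\ft^*=Y$, and let $U\subset G$ be the unipotent subgroup with Lie algebra $\fn$.
Choose Chevalley root vectors $e_\beta$, put $h_\beta=[e_\beta,e_{-\beta}]$, and let $e_\beta^*\in\fg^*$ be the coordinate functions.
Let $\cU$ be the $S$-algebra obtained by extension of scalars from Kostant's $\Z$-form of $U(\fn)$, which is generated by the divided powers $e_\beta^n/n!$ for $\beta\in\Delta^+$.
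Its weight space $\cU(\nu)$ is free of rank $K(\nu)$, the number of partitions of $\nu$ into elements of $\Delta^+$.

Let $S'$ be obtained from $S\otimes\mathbb{Q}$ by inverting the elements $d_\beta c$.
On each simple factor, the form $c(\ ,\ )$ on $\ft^*$ is an invertible multiple of the standard one over $S'$.
So it extends to an invariant form, which gives a $\fg$-equivariant isomorphism $j\colon\fg^*_{S'}\to\fg_{S'}$ with
\[
j(\beta)=d_\beta c\,h_\beta,\qquad j(e_\beta^*)=d_\beta c\,e_{-\beta}\qquad(\beta\in\Delta).
\]
Put $\fg'=j(\fg_S^*)$ and $F_\beta=j(e_\beta^*)$ for $\beta\in\Delta^+$.
As $j$ is equivariant, $\fg'$ is stable under the adjoint actions of $\fg_S$ and $\cU$.
As $\fg'\subset c\fg_S$, we have $[\fg',\fg']\subset c\fg'$.

Define $\Lambda\in\ft_{S'}^*$ by $\Lambda(j\gamma)=\bar\gamma$ for $\gamma\in Y$, and let $\rho^\vee$ be half the sum of $\Delta^+$.
For $x\in Y$, consider the Verma module over $S'$ generated by a vector $v_x$ of highest weight $\Lambda-x-\rho^\vee$.
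We have $j(\gamma)v_x=(\bar\gamma-c(\gamma,x+\rho^\vee))v_x\in Sv_x$.
By the PBW theorem, the $S$-module $M_x$ generated from $v_x$ by $\fg'$ is therefore free on the ordered monomials $F_{\beta_1}\cdots F_{\beta_l}v_x$.
It is stable under $\cU$, because $\fg'$ is.
Let $M_x(\nu)$ be the span of the monomials with $\sum\beta_i=\nu$; it has rank $K(\nu)$.

The \emph{Whittaker functional} $\psi_x\colon M_x\to S$ is the $S$-linear map with $\psi_x(v_x)=1$ and
\[
\psi_x(F_\beta m)=\begin{cases}\psi_x(m)&\text{if $\beta$ is simple,}\\0&\text{otherwise.}\end{cases}
\]
It exists because these values define a character of $\fn^-_{S'}$.
Give $e_\beta$ degree $2\hgt(\beta)$, and give $\ft$ and $v_x$ degree zero.
Since $\Lambda(h_\beta)=\bar\beta/(d_\beta c)$ has degree zero, $M_x$ is a graded $\cU$-module.
We have $\deg F_\beta=2-2\hgt(\beta)$, so $\psi_x$ has degree zero.

The first part of the next lemma reflects the density of the regular orbit in $\fn$ \cite{Sp,Ke}.
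We prove what we need directly.

\begin{lem}\label{lem:nondeg}
Let $\nu\in Y^+$, and consider the map $\cU\to M_x(\nu)^*$ to the $S$-dual that sends $u$ to $m\mapsto\psi_x(um)$.
\begin{enumerate}
\item This map is onto.
\item The determinant of its restriction to $\cU(\nu)$ is non-zero modulo the maximal ideal of $\OO$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $k$ be an algebraic closure of the residue field of $\OO$, and let $S\to k$ be an $\OO$-algebra map that kills $c$.
Define $h\in\ft_k$ by letting $\gamma(h)$ be the image of $\bar\gamma$.
The elements of $\fg'$ commute on $M_x\otimes_Sk$, so $j$ and $v_x$ give a $\cU$-equivariant map $k[\fg_k]\to M_x\otimes_Sk$.
For $\xi\in\fn^\perp$, this map kills $\xi-\xi(h)$.
Comparing bases, we obtain an isomorphism
\[
k[h+\fn_k]\simeq M_x\otimes_Sk.
\]
Under it, $\psi_x$ becomes evaluation at $h+e$, where $e=\sum_{\beta\text{ simple}}e_\beta$.

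Let $f\in k[h+\fn_k]$ be non-zero of weight $-\nu$.
Choose a weight vector $u\in\cU$ of greatest height with $uf\ne0$.
Then $uf$ is killed by all divided powers of positive degree, so it is a $U$-invariant weight vector.
We now make two choices of $S\to k$.

(1) Kill all elements of positive degree, so that $h=0$.
By the graded Nakayama lemma, it is enough to show that $(uf)(e)\ne0$ for every $f$ as above.
The coordinates $e_\beta^*$ with $\beta$ simple are $U$-invariant on $\fn_k$.
Write $uf$ as a monomial in these coordinates times a polynomial $f'$ divisible by none of them.
Then $f'$ is $U$-invariant, of some weight $\mu\in-Y^+$.
For $\beta$ simple, the subspace $\{e_\beta^*=0\}$ of $\fn_k$ is the nilradical of a minimal parabolic subalgebra, so the group $SL_2$ attached to $\beta$ acts on it.
The restriction of $f'$ to this subspace is a non-zero highest weight vector for $SL_2$, whence $\langle\beta^\vee,\mu\rangle\ge0$.
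So $\mu$ is dominant, which forces $\mu=0$.
Thus $f'$ is a non-zero constant and $(uf)(e)\ne0$.

(2) Choose the map so that $\beta(h)\ne0$ for all $\beta\in\Delta$, which is possible because each $\beta$ is non-zero modulo $p$.
Then $U(k)$ acts transitively on $h+\fn_k$: one removes the root components of a point in order of increasing height.
So $uf$ is a non-zero constant, and in particular $u\in\cU(\nu)$.
Hence the pairing of $\cU(\nu)$ with $M_x(\nu)$ is perfect over $k$.
\end{proof}

\subsection{The sheaf $\cP$}
For $x\in Y$ and $u\in\cU$ put
\[
\cP^x=M_x(-x)^*,\qquad\sigma(u)_x=\bigl(m\mapsto\psi_x(um)\bigr)\in\cP^x.
\]
The stalk $\cP^x$ is graded free of rank $K(-x)$, so it is non-zero exactly when $x\le0$.
The basis vector dual to a monomial with $l$ factors has degree
\begin{equation}\label{eq:deg}
2\hgt(-x)-2l,\qquad\text{and}\quad l\ge\hgt(-x)/N.
\end{equation}
By Lemma~\ref{lem:nondeg}(1), the degree zero map $u\mapsto\sigma(u)_x$ is onto $\cP^x$.

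We use Verma's theorem \cite[Theorem 4.6]{Hu}: over a field of characteristic zero, if $\beta\in\Delta^+$ and $(\lambda+\rho^\vee)(h_\beta)=n\in\Z_{>0}$, then the Verma module of highest weight $\lambda-n\beta$ embeds in that of highest weight $\lambda$.
(It is stated there over $\mathbb{C}$. The general case follows because $\lambda$ is defined over a finitely generated field.)

\begin{lem}\label{lem:edge}
Let $E\colon x\to y$ be an arrow and $u\in\cU$.
If $\sigma(u)_x=0$, then $\sigma(u)_y\in a_E\cP^y$.
\end{lem}
\begin{proof}
Write $y=x+n\beta$, and let $L=\Frac(S/a_E)$, which is an $S'$-algebra.
By \eqref{eq:label}, $(\Lambda-x)(h_\beta)-n=a_E/(d_\beta c)$, and this is zero in $L$.
Verma's theorem gives an embedding $\iota\colon M_y\otimes_SL\to M_x\otimes_SL$.
The vector $\iota(v_y)$ is killed by $\fn$.
If $\psi_x(\iota v_y)$ were zero, then $\psi_x(u'\iota v_y)$ would be zero for all $u'\in\cU$, contrary to Lemma~\ref{lem:nondeg}(1).
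So we may scale $\iota$ to have $\psi_x(\iota v_y)=1$, and then $\psi_x\circ\iota=\psi_y$.
Since $\iota$ maps $M_y(-y)$ into $M_x(-x)\otimes_SL$, it follows that $\sigma(u)_y=\sigma(u)_x\circ\iota$ over $L$.
Finally, $\cP^y/a_E\cP^y$ embeds in $\cP^y\otimes_SL$.
\end{proof}

For $E\colon x\to y$ put $\cP^E=\cP^y/a_E\cP^y$, and let $\rho_{E,y}$ be the projection.
By Lemma~\ref{lem:edge}, the rule $\rho_{E,x}(\sigma(u)_x)=\rho_{E,y}(\sigma(u)_y)$ defines a surjection $\rho_{E,x}\colon\cP^x\to\cP^E$.
This defines the sheaf $\cP$, and every $\sigma(u)$ is a global section.
Thus $\cP$ has top $0$ and satisfies (BM1), (BM2) and (BM4).

\subsection{Costalks}
Fix $x\le0$.
If $u\in\cU(-x)$, then $u$ maps $M_y(-y)$ to $M_y(x-y)$, so $\sigma(u)$ is supported in $\{y\mid y\le x\}$.
In particular, $I=\{\sigma(u)_x\mid u\in\cU(-x)\}$ is contained in $\cP^{[x]}$.

\begin{lem}\label{lem:costalk}
We have $\cP^{[x]}=I$.
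\end{lem}
\begin{proof}
Let $D$ be the determinant of $\cU(-x)\to\cP^x$ in homogeneous bases.
It is a form of the Shapovalov determinant (see \cite[\S5.8]{Hu}), which we compute along the way.
By Lemma~\ref{lem:nondeg}(2), $D\ne0$, so $I$ is free.
For an arrow $E\colon x\to y$, put $r_E=K(-y)$.

The module $\cU(-x)$ is generated in degree $2\hgt(-x)$.
By \eqref{eq:deg}, $\frac12\deg D$ is therefore the total number of parts in all partitions of $-x$.
Exactly $K(-x-n\beta)$ of these partitions contain $\beta$ at least $n$ times.
Hence
\begin{equation}\label{eq:count}
\tfrac12\deg D=\sum_{\beta\in\Delta^+}\sum_{n\ge1}K(-x-n\beta)=\sum_Er_E,
\end{equation}
where $E$ runs through the arrows starting at $x$.

For each such $E$ we have surjections $\cP^x/I\to\cP^x/\cP^{[x]}\to\cP^E$.
Localizing at the discrete valuation ring $S_{(a_E)}$ gives
\begin{equation}\label{eq:length}
r_E\le\length\,(\cP^x/\cP^{[x]})_{(a_E)}\le\length\,(\cP^x/I)_{(a_E)}=\operatorname{ord}_{a_E}D.
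\end{equation}
So $\prod_Ea_E^{r_E}$ divides $D$.
The quotient lies in $\OO$ by \eqref{eq:count}, and it is a unit by Lemma~\ref{lem:nondeg}(2).
Equality therefore holds throughout \eqref{eq:length}, so $I$ and $\cP^{[x]}$ agree after localization at each $a_E$.

Now express an element of $\cP^{[x]}$ in a basis of $I$.
Its coefficients lie in $D^{-1}S$ by Cramer's rule, and they lie in $S_{(a_E)}$ for every prime factor $a_E$ of $D$.
Hence they lie in $S$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:P}]
By Lemma~\ref{lem:costalk}, every element of $\cP^{[x]}$ is the value at $x$ of a global section supported in $\{y\mid y\le x\}$.
Lemma~\ref{lem:flabby}(2), with the support listed by decreasing height, gives (BM3).
So $\cP\in\BM(Y)$.
Condition (T1) holds with $C=0$ by \eqref{eq:deg}.
Condition (T2) holds with $C=0$ because $\cP^{[x]}=I$ is generated in degree $2\hgt(-x)$.
\end{proof}

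This completes the proof of Theorem~\ref{thm:main}.

\begin{thebibliography}{99}
\bibitem{Abe21} N.~Abe, \emph{A bimodule description of the Hecke category}, Compos. Math. \textbf{157} (2021), 2133--2159.
\bibitem{Abe} N.~Abe, \emph{Braden-MacPherson sheaves on alcoves}, arXiv:2510.11093.
\bibitem{ADR} P.~N.~Achar, G.~Dhillon and S.~Riche, \emph{Modular intersection cohomology of Drinfeld's compactifications}, arXiv:2505.17953.
\bibitem{BF} R.~Bezrukavnikov and M.~Finkelberg, \emph{Equivariant Satake category and Kostant--Whittaker reduction}, Mosc. Math. J. \textbf{8} (2008), 39--72.
\bibitem{BM} T.~Braden and R.~MacPherson, \emph{From moment graphs to intersection cohomology}, Math. Ann. \textbf{321} (2001), 533--551.
\bibitem{Br} A.~Braverman, \emph{Instanton counting via affine Lie algebras I: Equivariant J-functions of (affine) flag manifolds and Whittaker vectors}, arXiv:math/0401409.
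\bibitem{FFKM} B.~Feigin, M.~Finkelberg, A.~Kuznetsov and I.~Mirkovi\'c, \emph{Semiinfinite flags II. Local and global intersection cohomology of quasimaps' spaces}, arXiv:alg-geom/9711009.
\bibitem{Fi1} P.~Fiebig, \emph{Sheaves on moment graphs and a generalization of Verma flags}, Adv. Math. \textbf{217} (2008), 683--712.
\bibitem{Fi2} P.~Fiebig, \emph{The combinatorics of Coxeter categories}, Trans. Amer. Math. Soc. \textbf{360} (2008), 4211--4233.
\bibitem{FW} P.~Fiebig and G.~Williamson, \emph{Parity sheaves, moment graphs and the $p$-smooth locus of Schubert varieties}, Ann. Inst. Fourier \textbf{64} (2014), 489--536.
\bibitem{GR} V.~Ginzburg and S.~Riche, \emph{Differential operators on $G/U$ and the affine Grassmannian}, J. Inst. Math. Jussieu \textbf{14} (2015), 493--575.
\bibitem{Hu} J.~E.~Humphreys, \emph{Representations of semisimple Lie algebras in the BGG category $\mathcal{O}$}, Grad. Stud. Math. 94, Amer. Math. Soc., 2008.
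\bibitem{Ke} S.~V.~Keny, \emph{Existence of regular nilpotent elements in the Lie algebra of a simple algebraic group in bad characteristics}, J. Algebra \textbf{108} (1987), 194--201.
\bibitem{KK} B.~Kostant and S.~Kumar, \emph{The nil Hecke ring and cohomology of $G/P$ for a Kac--Moody group $G$}, Adv. Math. \textbf{62} (1986), 187--237.
\bibitem{La} M.~Lanini, \emph{On the stable moment graph of an affine Kac--Moody algebra}, Trans. Amer. Math. Soc. \textbf{367} (2015), 4111--4156.
\bibitem{Lu} G.~Lusztig, \emph{Hecke algebras and Jantzen's generic decomposition patterns}, Adv. Math. \textbf{37} (1980), 121--164.
\bibitem{RW} S.~Riche and G.~Williamson, \emph{Smith--Treumann theory and the linkage principle}, Publ. Math. IH\'ES \textbf{136} (2022), 225--292.
\bibitem{Sp} T.~A.~Springer, \emph{Some arithmetical results on semi-simple Lie algebras}, Publ. Math. IH\'ES \textbf{30} (1966), 115--141.
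\end{thebibliography}
\end{document}
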